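\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\broom}{\mathsf{broom}}
\newcommand{\sm}{\setminus}
\newcommand{\pbm}{\textsc{$\{H\}$-M-Deletion}}
\newcommand{\pbtm}{\textsc{$\{H\}$-TM-Deletion}}

\title{Hitting small minors on bounded treewidth graphs.\\
A unified single-exponential algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a fixed graph $H$, the \pbm{} (resp.\ \pbtm) problem asks whether $k$ vertex
deletions suffice to rid a graph of $H$ as a minor (resp.\ topological minor).
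Baste, Sau, and Thilikos~[Theor Comput Sci, 2020] solved both problems in time
$2^{\Ocal(\tw)}\cdot n^{\Ocal(1)}$ on $n$-vertex graphs of treewidth $\tw$ when $H$ is
$P_3$, $P_4$, $C_4$, the \textsf{paw}, the \textsf{chair}, or the \textsf{banner}, and
the topological version when $H$ is a star. Their proof consists of seven dynamic
programs. We give a short, self-contained proof that uses one algorithm for all these
graphs and rests on one exchange lemma. The algorithm is deterministic and takes time
$2^{\Ocal(\tw)}\cdot n^2$, or $2^{\Ocal(\tw)}\cdot n$ when $H$ is a tree. In the
topological version it also handles every star with one subdivided edge.
\end{abstract}

\section{Introduction}

Fix a graph $H$. An instance of \pbm{} (resp.\ \pbtm) is a graph $G$ together with an
integer $k$, and the question is whether one can delete at most $k$ vertices of $G$ so
that $H$ is not a minor (resp.\ topological minor) of what remains. The choices $H=K_2$
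and $H=C_3$ give \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}. We write $n$
and $\tw$ for the number of vertices and the treewidth of $G$, and we call a running time
of the form $2^{\Ocal(\tw)}\cdot n^{\Ocal(1)}$ \emph{single-exponential}.

For \textsc{Feedback Vertex Set}, such a running time was reached by Cygan et
al.~\cite{CutCount} with the randomized Cut\&Count technique, and then deterministically
by Bodlaender et al.~\cite{Rank} with the rank-based approach. Baste, Sau, and
Thilikos~\cite{II} obtained it for both problems when
$H\in\{P_3,P_4,C_4,\mathsf{paw},\mathsf{chair},\mathsf{banner}\}$, and for \pbtm{} when
$H=K_{1,s}$. This is the single-exponential side of their dichotomy for \pbm{} with $H$
connected~\cite{III,IV}. Their proof designs a separate dynamic program for each case.
Those for the \textsf{chair} and the \textsf{banner} need 17 and 15 vertex labels and are
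only sketched.

\medskip
\noindent\textbf{Our results and techniques.}
For $d\ge 2$, let $\broom_d$ be the star $K_{1,d}$ with one edge subdivided once, so that
$\broom_2=P_4$ and $\broom_3$ is the \textsf{chair}. The \textsf{paw} and the
\textsf{banner} are $C_3$ and $C_4$ with a pendant edge. Since $P_3=K_{1,2}$, every graph
treated in~\cite{II} belongs to
\[
\Hcal=\{K_{1,s}\mid s\ge1\}\cup\{\broom_d\mid d\ge2\}\cup
\{C_3,C_4,\mathsf{paw},\mathsf{banner}\}.
\]
We show that, for every $H\in\Hcal$, \pbtm{} can be solved deterministically in time
$2^{\Ocal(\tw)}\cdot n^2$, and that so can \pbm{} if $H$ has maximum degree at most three
(Theorem~\ref{thm:main}). This contains the main result of~\cite{II}, where the
polynomial factor for $C_4$ and the \textsf{paw} is $n^7$. A small modification gives
linear time when $H$ is a tree, and also implies the explicit bounds of~\cite{II} for
$P_3$, $P_4$, and stars (Theorem~\ref{thm:trees}).

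The algorithm has no recurrences that depend on $H$. It stores vertex sets, combines them
by taking unions, and discards the redundant ones. So we only need to know when one
partial solution can replace another. We give each partial solution a \emph{signature} of
$\Ocal(\tw)$ bits and prove that equal signatures allow a replacement, subject to one
condition on numbers of connected components (Lemma~\ref{lem:exchange}). The condition is
void when $H$ is a tree, and otherwise Gaussian elimination takes care of it
(Lemma~\ref{lem:prune}). Long cycles are detected by a single inequality
(Lemma~\ref{lem:delta}). It makes unnecessary the apex vertex, the three global counters,
and the separate test for diamonds that are used for $C_4$ in~\cite{II}.

\medskip
\noindent\textbf{Related results and discussion.}
Several of our ingredients have known origins, although we prove them all here.
Lemma~\ref{lem:structure} merges and extends the structural characterizations
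of~\cite{II}. Lemma~\ref{lem:delta} is a variant of the criterion of~\cite{II} for
excluding $C_4$, and the idea of marking the edges of a bag that lie in triangles also
comes from there. Lemma~\ref{lem:prune} adapts the rank-based approach~\cite{Rank}, whose
parity argument goes back to~\cite{CutCount}. Bergougnoux and Kant\'e~\cite{BK} already
apply that approach directly to vertex sets, after splitting them into classes within
which acyclicity reduces to connectivity. Storing small equivalent graphs to obtain
linear time is done, for instance, by W{\l}odarczyk~\cite{Wlo}. Finally, the case $H=C_4$
also follows, in time $2^{\Ocal(\tw)}\cdot k^2n$, from the more general algorithm of
Bonnet et al.~\cite{BBKM} for deletion to small chordal blocks.

The graphs $\broom_d$ with $d\ge4$ cost us no extra work, but they deserve a comment. It
is stated in~\cite{III} that, under the Exponential Time Hypothesis (\textsf{ETH}),
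\pbtm{} has no $2^{o(\tw\log\tw)}\cdot n^{\Ocal(1)}$ algorithm if $H$ is connected and is
neither a star nor a minor of the \textsf{banner}. These brooms fit that description. By
Theorem~\ref{thm:main}, they have to be added to the exceptions unless the \textsf{ETH}
fails. This does not affect the dichotomy for \pbm.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:structure} describes the
graphs that exclude $H$, and Section~\ref{sec:exchange} shows how to exchange partial
solutions. The algorithm is in Section~\ref{sec:algo} and its refinement for trees in
Section~\ref{sec:trees}. Section~\ref{sec:conclusion} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
Graphs are finite and simple. We write $\Delta(K)$ for the maximum degree of a graph $K$
and $\cc(K)$ for its number of connected components. A vertex is \emph{universal} in $K$
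if it is adjacent to all the other vertices of $K$. A \emph{star} is a graph $K_{1,r}$
with $r\ge0$. The cycles of $K$, seen as edge sets, span a vector space over
$\mathrm{GF}(2)$, the \emph{cycle space}, of dimension
$\mu(K)=|E(K)|-|V(K)|+\cc(K)$~\cite[Section~1.9]{Die}.

\medskip
\noindent\textbf{The excluded graph.}
From now on $H\in\Hcal$ is fixed, and hidden constants may depend on it. We set
$h=|V(H)|$ and $D=\Delta(H)$. In all cases, $h\le D+2$. If $H$ has a cycle, we let
$\ell\in\{3,4\}$ be its length, and we call a cycle of any graph \emph{long} if it has
length at least $\ell$ and \emph{short} otherwise. Every short cycle is a triangle, and
there is none if $\ell=3$.

A graph is \emph{$H$-free} if it has no subdivision of $H$ as a subgraph, that is, if $H$
is not a topological minor of it. As $H$ is connected, this can be checked component by
component. If $D\le3$, a graph has $H$ as a minor exactly when it has $H$ as a topological
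minor~\cite[Section~1.7]{Die}, so it suffices to consider \pbtm. A set
$S\subseteq V(G)$ is \emph{$H$-free} if $G[S]$ is. We look for a largest $H$-free set,
whose complement is a smallest deletion set.

\medskip
\noindent\textbf{Nice tree decompositions.}
A tree decomposition of $G$ of width $\Ocal(\tw)$ can be found in time
$2^{\Ocal(\tw)}\cdot n$~\cite{Approx}. One of width $w$ can be turned into a \emph{nice}
one of width at most $w$ with $\Ocal(wn)$ nodes, in time polynomial in $w$ and linear in
its size~\cite[Lemma~7.4]{Book}. Nice means that the tree is rooted, the bags $X_t$ of
the root and of the leaves are empty, and every non-leaf node $t$ is of one of three
types. An \emph{introduce} (resp.\ \emph{forget}) node has one child, and its bag is that
of the child plus (resp.\ minus) one vertex. A \emph{join} node has two children $t_1,t_2$
with $X_{t_1}=X_{t_2}=X_t$. Let $V_t$ be the union of the bags in the subtree rooted at
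$t$. No edge joins $V_t\sm X_t$ to $V(G)\sm V_t$, and $V_{t_1}\cap V_{t_2}=X_t$ at a join
node.

\medskip
\noindent\textbf{Gluing.}
Let $F$ be a graph with vertex set $X$. An \emph{$F$-graph} is a graph that has $F$ as an
induced subgraph. For $F$-graphs $A$ and $B$, we denote by $A\oplus B$ the union of copies
of $A$ and $B$ that have only $F$ in common. For $x\in X$, let $A_x$ be the component of
$A$ that contains $x$, and for $Y\subseteq X$ let $A_Y=\bigcup_{y\in Y}A_y$. We say that
$Y$ is \emph{closed} in $A$ if $V(A_Y)\cap X=Y$. A path of $A\oplus B$ with both ends in
$X$ splits, at its vertices in $X$, into paths of $A$ and paths of $B$. Hence $Y$ is
closed in $A\oplus B$ if and only if it is closed in both $A$ and $B$, and in that case
$(A\oplus B)_Y=A_Y\cup B_Y$.

\section{The structure of $H$-free graphs}\label{sec:structure}

One characterization covers all the graphs of $\Hcal$.

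\begin{lemma}\label{lem:structure}
A connected graph $K$ is $H$-free if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Delta(K)<D$;
\item[\rm(b)] $K$ has a universal vertex and fewer than $h$ vertices;
\item[\rm(c)] $H$ is a broom and $K$ is a star;
\item[\rm(d)] $H$ has a cycle and $K$ has no long cycle.
\end{itemize}
\end{lemma}

\begin{proof}
Each condition rules out a subdivision of $H$; for (c), note that a broom contains $P_4$.
Conversely, let $K$ be $H$-free. If $H$ is a star then (a) holds, and if $H$ is a cycle
then (d) holds.

Let $H=\broom_D$, and suppose that (a) fails at a vertex $v$. There is no path $vuz$ such
that $v$ has $D-1$ neighbors outside $\{u,z\}$, since this would give a copy of $H$. Hence
no vertex is at distance two from $v$, and $v$ is universal. If (b) fails too, then $v$
has at least $D+1$ neighbors. For the same reason no two of them are adjacent, and (c)
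holds.

Let $H$ be the \textsf{paw} or the \textsf{banner}, and suppose that (d) fails. Take a
long cycle $C$ of minimum length. An edge with exactly one end in $C$ would complete a
subdivision of $H$, so $V(C)=V(K)$. If $C$ has no chord, then (a) holds. Otherwise a chord
splits $C$ into two cycles, which are short by the choice of $C$. Then $\ell=4$, the graph
$K$ has four vertices, and the ends of the chord are universal, so (b) holds.
\end{proof}

Condition (d) is the only one that is not local, and we express it by counting. When $H$
has a cycle, let $\tau(K)$ be the number of edges of $K$ that lie on a short cycle, and
set
\[
\delta(K)=3\mu(K)-\tau(K).
\]

\begin{lemma}\label{lem:delta}
Every graph $K$ satisfies $\delta(K)\ge0$, with equality if and only if $K$ has no long
cycle.
\end{lemma}

\begin{proof}
Choose short cycles $T_1,\dots,T_r$ one by one for as long as possible, each having an
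edge that is in none of the earlier ones. They are linearly independent and cover all the
edges counted by $\tau$. Thus $\tau(K)\le3r\le3\mu(K)$, and $\delta(K)=0$ exactly when the
$T_i$ are edge-disjoint and span the cycle space. If they are, every cycle is a union of
some of the $T_i$, so it is one of them and is short. Conversely, suppose that all cycles
are short. Two triangles with a common edge contain a $C_4$, so the cycles are pairwise
edge-disjoint. Hence all of them are chosen, and $\delta(K)=0$.
\end{proof}

It follows that an $H$-free graph $K$ has at most $h\,|V(K)|$ edges. For a component that
satisfies (a), (b), or (c) this is clear, and under (d) the relation $3\mu=\tau\le|E|$
gives $|E|\le\frac32|V|$. Also, (a)--(d) can be tested in linear time, as a graph has no
long cycle exactly when its blocks have fewer than $\ell$ vertices.

\section{Exchanging partial solutions}\label{sec:exchange}

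In this section $F$ is an $H$-free graph with vertex set $X$. The \emph{signature} of an
$H$-free $F$-graph $A$ records:
\begin{itemize}
\item[(S1)] for each $x\in X$, the number $\min\{\deg_A(x),D\}$;
\item[(S2)] for each $x\in X$, whether $x$ is universal in $A_x$, and which of (a), (c),
and (d) hold for $A_x$;
\item[(S3)] if $H$ has a cycle, the edges of $F$ that lie on a short cycle of $A$.
\end{itemize}
Since $F$ has at most $h|X|$ edges, there are $2^{\Ocal(|X|)}$ signatures.

\begin{lemma}\label{lem:exchange}
Let $A$, $A'$, and $B$ be $F$-graphs such that $A\oplus B$ and $A'$ are $H$-free, and $A$
and $A'$ have the same signature. Let $Y$ be the set of vertices of $X$ whose component in
$A\oplus B$ satisfies {\rm(d)}. If
\begin{equation}\label{eq:cond}
Y\text{ is closed in }A',\qquad \cc(A'_Y)=\cc(A_Y),\qquad\text{and}\qquad
\cc(A'_Y\cup B_Y)\le\cc(A_Y\cup B_Y),
\end{equation}
then $A'\oplus B$ is $H$-free.
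\end{lemma}

\begin{proof}
Let $K'$ be a component of $A'\oplus B$. We show that it is $H$-free. As $A'$ and $B$ are
$H$-free, we may assume that $K'$ meets both $A'\sm X$ and $B\sm X$. Call a vertex of $X$
\emph{active} if it has a neighbor in $B\sm X$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1.} \emph{$K'$ meets $Y$.}

The set $Y$ is closed in $A\oplus B$, hence in $A$ and $B$, and it is closed in $A'$
by~\eqref{eq:cond}. So $K'$ is a component of $A'_Y\cup B_Y$. The graphs $A_Y\cup B_Y$ and
$A_Y$ have no long cycle, and by (S2) neither has $A'_Y$. By Lemma~\ref{lem:delta},
$\delta$ vanishes on these three graphs.

Compare the effect of adding $B_Y$ to $A_Y$ and to $A'_Y$. The same vertices and edges are
added, namely those of $B_Y$ that are not in $F$. Moreover, $\tau$ grows by the same
amount. Indeed, every triangle of the union lies within one of its two parts, so the newly
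counted edges are those that lie on a short cycle of $B_Y$ and are not listed in (S3).
Thus the two changes of $\delta$ differ only through the term $3\,\cc$,
and~\eqref{eq:cond} gives
\[
\delta(A'_Y\cup B_Y)=3\bigl(\cc(A'_Y\cup B_Y)-\cc(A_Y\cup B_Y)\bigr)\le0 .
\]
By Lemma~\ref{lem:delta}, $K'$ satisfies (d).

\medskip
\noindent\textbf{Case 2.} \emph{$K'$ avoids $Y$ and has an active vertex $x$ whose
component $K$ in $A\oplus B$ violates {\rm(a)}.}

By Lemma~\ref{lem:structure}, $K$ satisfies (b) or (c), so it has a universal vertex $u$.
As $K$ meets $B\sm X$, we have $u\in V(B)$.

Suppose that $u\notin X$, so that $K\subseteq B$. Every $y\in V(K)\cap X$ has degree at
most $h-2\le D$ in $K$ under (b), and degree one under (c). One of its neighbors is $u$,
so $\deg_F(y)=\deg_A(y)<D$. By (S1), $\deg_{A'}(y)=\deg_F(y)$. Hence no edge joins $K$ to
$A'\sm X$, and $K'=K\subseteq B$, contrary to our assumption.

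Therefore $u\in X$, and $u$ is active. It is universal in $A_u$ and in $B_u$, and by (S2)
also in $A'_u$. So these three graphs meet $X$ in the same set $N_F[u]$, which contains
$x$. It follows that $K=A_u\cup B_u$ and $K'=A'_u\cup B_u$, and that $u$ is universal in
$K'$. If $K$ satisfies (b), then $\deg_A(u)<\deg_K(u)\le h-2\le D$. By (S1), $K'$ has as
many vertices as $K$, so it satisfies (b). If $K$ satisfies (c), then $A_u$ and $B_u$ are
stars, and by (S2) so is $A'_u$. Every edge of $K'$ then contains $u$, so $K'$
satisfies~(c).

\medskip
\noindent\textbf{Case 3.} \emph{For every active vertex of $K'$, its component in
$A\oplus B$ satisfies {\rm(a)}.}

We check that every vertex $v$ of $K'$ has degree less than $D$.
\begin{itemize}
\item If $v$ is active, then $\deg_A(v)<D$. By (S1), $v$ has the same degree in
$A'\oplus B$ as in $A\oplus B$, where it is less than $D$.
\item If $v\in V(B)\sm X$, it has the same degree in both graphs too. As $K'$ is connected
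and meets $A'$, a path of $B$ joins $v$ to an active vertex of $K'$, so this degree is
less than $D$.
\item Otherwise, $v$ and all its edges belong to $A'$. As $K'$ is connected and meets
$B\sm X$, the vertex $v$ lies in $A'_x$ for some active vertex $x$ of $K'$. Since $A_x$
satisfies (a), so does $A'_x$ by (S2).
\end{itemize}
Hence $K'$ satisfies (a).
\end{proof}

If $H$ is a tree, then $Y=\emptyset$ and~\eqref{eq:cond} always holds, so one partial
solution per signature is enough. In general we keep a basis for each signature.

\begin{lemma}\label{lem:prune}
Given a list $\Acal$ of $H$-free $F$-graphs with at most $n$ vertices each, one can compute
in time $2^{\Ocal(|X|)}\cdot|\Acal|^{\Ocal(1)}\cdot n$ a sublist $\Acal'$ of size
$2^{\Ocal(|X|)}$ with the following property. For every $A\in\Acal$ and every $F$-graph
$B$ such that $A\oplus B$ is $H$-free, there is $A'\in\Acal'$ such that
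$|V(A')|\ge|V(A)|$ and $A'\oplus B$ is $H$-free.
\end{lemma}

\begin{proof}
Associate with each $A\in\Acal$ a vector $\phi(A)$ over $\mathrm{GF}(2)$. Its coordinates
are the triples $(Y,c,Z)$ with $Z\subseteq Y\subseteq X$ and $0\le c\le|X|$, and
\[
\phi(A)_{Y,c,Z}=1\quad\Longleftrightarrow\quad
Y\text{ and }Z\text{ are closed in }A\text{ and }\cc(A_Y)=c .
\]
Scan $\Acal$ by non-increasing number of vertices. Keep a graph unless its vector is a sum
of vectors of previously kept graphs with the same signature. At most $(|X|+1)3^{|X|}$
graphs are kept per signature. The signature and the vector of a graph can be computed in
time $2^{\Ocal(|X|)}\cdot n$, and the rest is Gaussian elimination.

Let $A\in\Acal$ and let $A\oplus B$ be $H$-free. Whether or not $A$ was kept, $\phi(A)$ is
a sum of vectors of kept graphs that have the signature of $A$ and at least as many
vertices. Define $Y$ as in Lemma~\ref{lem:exchange}, let $c=\cc(A_Y)$, and let
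$R\subseteq Y$ consist of one vertex from each component of $A_Y\cup B_Y$. For
$A'\in\Acal$, set
\[
\lambda(A')=\sum_{Z\subseteq Y\sm R,\ Z\text{ closed in }B}\phi(A')_{Y,c,Z}\pmod 2 .
\]
This sum is zero unless $Y$ is closed in $A'$ and $\cc(A'_Y)=c$. When both hold, it counts
the subsets of $Y\sm R$ that are closed in $A'\oplus B$. There are $2^j$ of them, where
$j$ is the number of components of $A'_Y\cup B_Y$ that avoid $R$. In particular,
$\lambda(A)=1$. As $\lambda(A')$ is linear in $\phi(A')$, one of the kept graphs $A'$ in
the expression of $\phi(A)$ has $\lambda(A')=1$. For this graph, $Y$ is closed,
$\cc(A'_Y)=c$, and $j=0$, whence $\cc(A'_Y\cup B_Y)\le|R|=\cc(A_Y\cup B_Y)$.
So~\eqref{eq:cond} holds, and Lemma~\ref{lem:exchange} applies.
\end{proof}

\section{A single-exponential algorithm for $\{H\}$-TM-Deletion}\label{sec:algo}

Take a nice tree decomposition of $G$ of width $w=\Ocal(\tw)$ with $\Ocal(wn)$ nodes. For
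each node $t$, from the leaves up, we compute a family $\Rcal_t$ of $H$-free subsets of
$V_t$. We first list \emph{candidates}, according to the type of $t$.
\begin{description}
\item[Leaf.] The empty set.
\item[Introduce vertex.] The sets $U$ and $U\cup\{v\}$ for $U\in\Rcal_{t'}$, where $t'$ is
the child and $v$ the new vertex.
\item[Forget vertex.] The sets of $\Rcal_{t'}$, where $t'$ is the child.
\item[Join.] The sets $U_1\cup U_2$ with $U_1\in\Rcal_{t_1}$, $U_2\in\Rcal_{t_2}$, and
$U_1\cap X_t=U_2\cap X_t$.
\end{description}
We discard the candidates that are not $H$-free. Then, for each $H$-free $X\subseteq X_t$,
we apply Lemma~\ref{lem:prune} with $F=G[X]$ to the graphs $G[U]$, where $U$ ranges over
the remaining candidates with $U\cap X_t=X$. The sets that are kept form $\Rcal_t$.

By Lemma~\ref{lem:prune}, every family has $2^{\Ocal(w)}$ members, so every node has
$2^{\Ocal(w)}$ candidates. As $G$ has $\Ocal(wn)$ edges, a node takes time
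$2^{\Ocal(w)}\cdot n$, and the total time is $2^{\Ocal(w)}\cdot n^2$.

For correctness, we prove the following statement by induction on $t$.
\begin{quote}
Every $H$-free set $S\subseteq V(G)$ can be changed inside $V_t\sm X_t$ so that it remains
$H$-free, does not get smaller, and satisfies $S\cap V_t\in\Rcal_t$.
\end{quote}
First apply the statement to the children of $t$, if any, one after the other. This
changes $S$ only inside $V_t\sm X_t$, and at a join node the change made for $t_2$ does not
touch $V_{t_1}$. Now $U=S\cap V_t$ is an $H$-free candidate. Let $X=S\cap X_t$ and
$B=G[X\cup(S\sm V_t)]$, so that $G[S]=G[U]\oplus B$. Lemma~\ref{lem:prune} gives
$U'\in\Rcal_t$ such that $U'\cap X_t=X$, $|U'|\ge|U|$, and $G[U']\oplus B$ is $H$-free.
The set $U'\cup(S\sm V_t)$ induces this graph, so it is as required.

At the root $r$ we have $V_r=V(G)$, so $\Rcal_r$ contains a largest $H$-free set. We have
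proved the main result.

\begin{theorem}\label{thm:main}
For every $H\in\Hcal$, \pbtm{} can be solved deterministically in time
$2^{\Ocal(\tw)}\cdot n^2$. If $\Delta(H)\le3$, the same holds for \pbm.
\end{theorem}

\section{A linear-time algorithm when $H$ is a tree}\label{sec:trees}

In this section $H$ is a star or a broom. The second factor $n$ in Theorem~\ref{thm:main}
comes from storing whole partial solutions, and we remove it by trimming them.

\begin{lemma}\label{lem:trim}
Let $F$ be a graph with vertex set $X$. Given an $H$-free $F$-graph $A$, one can find in
polynomial time an $F$-graph contained in $A$ that has the same signature and $\Ocal(|X|)$
vertices.
\end{lemma}

\begin{proof}
First delete every vertex that is not within distance three of $X$. The degrees on $X$ do
not change. If some $A_x$ changes, then it has a vertex at distance more than three from
$x$. In that case $A_x$ has no universal vertex, so it satisfies (a), and an induced path
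with three edges starting at $x$ survives. Hence, both before and after the deletion, the
component of $x$ satisfies (a), is not a star, and does not have $x$ as a universal vertex.

Next, while some component is a star that has more than $D$ leaves, one of them outside
$X$, delete that leaf. This can only happen when $H$ is a broom, so $D\ge2$ and the
signature does not change. In the end every component meets $X$. The stars have at most
$D+1$ vertices outside $X$ each. The other components have maximum degree less than $h$
and lie within distance three of $X$.
\end{proof}

Call two $F$-graphs $A$ and $A'$ \emph{equivalent} if, for every $F$-graph $B$, either both
or neither of $A\oplus B$ and $A'\oplus B$ are $H$-free. Since $H$ is a tree,
Lemma~\ref{lem:exchange} shows that $H$-free $F$-graphs with the same signature are
equivalent. Introducing a vertex, forgetting a vertex, and gluing at a join node all
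preserve equivalence, because whatever these operations add or forget can be regarded as
part of $B$.

We therefore run the algorithm of Section~\ref{sec:algo}, but store for each set $U$ only
the number $|U|$ and a graph on $\Ocal(w)$ vertices that is equivalent to $G[U]$.
Candidates are built from these graphs, tested for being $H$-free, and trimmed by
Lemma~\ref{lem:trim}. For each $X\subseteq X_t$ and each signature, we keep one candidate
with $|U|$ maximum. This preserves the property in Lemma~\ref{lem:prune}, so the proof of
correctness is unchanged. Each candidate now takes time $w^{\Ocal(1)}$. Here we use that
$G$ can be oriented in time $\Ocal(wn)$ with out-degrees at most $w$, after which adjacency
can be tested in time $\Ocal(w)$.

As (S3) is absent, there are at most $q^{|X|}$ signatures for some constant $q$. A node
then has
\[
\Ocal\Bigl(\sum_{X\subseteq X_t}q^{2|X|}\Bigr)=\Ocal\bigl((q^2+1)^{w+1}\bigr)
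\]
candidates. For $H=P_4$ we can take $q=5$. Indeed, by Lemma~\ref{lem:structure} a vertex
is isolated, lies in a component $K_2$ or $C_3$, or is the center or a leaf of a larger
star, and this determines its part of the signature. For $H=K_{1,s}$, every $H$-free graph
satisfies (a). The proof of Lemma~\ref{lem:exchange} then needs only Case~3 and (S1), so
we can drop (S2) and take $q=s$. We obtain the following bounds.

\begin{theorem}\label{thm:trees}
If $H\in\Hcal$ is a tree, then \pbtm{} can be solved deterministically in time
$2^{\Ocal(\tw)}\cdot n$. Given a nice tree decomposition of width $w$ with $\Ocal(wn)$
nodes, the time is $(s^2+1)^w\cdot w^{\Ocal(1)}\cdot n$ for $H=K_{1,s}$ and
$26^w\cdot w^{\Ocal(1)}\cdot n$ for $H=P_4$.
\end{theorem}

These bounds imply those of~\cite{II} for trees, which are $\Ocal(9^w wn)$ for $P_3$,
$\Ocal((s+1)^{2w}wn)$ for $K_{1,s}$, $\Ocal(36^w wn)$ for $P_4$, and $2^{\Ocal(w)}\cdot n$
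for the \textsf{chair}.

\section{Conclusions and further research}\label{sec:conclusion}

All the single-exponential algorithms of~\cite{II} follow from one exchange lemma and one
Gaussian elimination. Two questions remain. The first is whether, assuming the
\textsf{ETH}, the graphs of $\Hcal$ are the only connected graphs $H$ on at least two
vertices for which \pbtm{} can be solved in single-exponential time. The second is to
determine the best base of the exponent for each $H$, which we have made no attempt to
optimize.

\end{document}
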